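# Sharp regularization of positive currents of arbitrary bidegree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh and Sibony proved that a positive closed $(p,p)$-current $T$ on a compact Kähler manifold of dimension $k$ is a limit of differences $T_n^+-T_n^-$ of smooth positive closed forms with $\|T_n^-\|\le C\|T\|$. We replace the mass $\|T\|$ in this bound by a Lelong-type number of $T$, as Demailly did for $p=1$. Consequently, no negative part is needed if $T$ has bounded super-potentials, or has coefficients in $L^{k-p}$, or has bidimension $(1,1)$ and no mass on proper analytic subsets. We also find the optimal integrability exponent of the negative part, and we prove a regularization theorem on every compact complex manifold. Examples show that these results are sharp.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $k\ge2$, with a Hermitian form $\omega$ normalized by $\int_X\omega^k=1$. Let $1\le p\le k-1$. We use $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

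The word *positive* and the sign $\ge$ may be read in the weak or in the strong sense, with the same meaning in hypotheses and conclusions. We write $S\preceq S'$ when $S'-S$ is strongly positive. A positive $(p,p)$-current $T$ has trace measure $\sigma_T=T\wedge\omega^{k-p}$ and mass $\|T\|=\sigma_T(X)$. Closed balls are denoted by $\mathbb B(x,s)$ and Lelong numbers by $\nu(T,x)$. Constants $C$, and the meaning of "small $\epsilon$", depend only on $(X,\omega)$ and on auxiliary choices made once and for all.

### Known results

Let $\omega$ be Kähler and let $T$ be positive and closed. Dinh and Sibony [DS04, Theorem 1.1] proved that there are smooth positive closed forms $T_n^\pm$ with
$$T_n^+-T_n^-\to T,\qquad \|T_n^\pm\|\le C\|T\|. \tag{1.1}$$
They proved the same statement with "$dd^c$-closed" in place of "closed". The construction was developed further in [DS10, Tr1, Tr2]. Truong [Tr1] gave an example with $p=2$ in which the forms $T_n^-$ cannot be uniformly bounded.

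More is known in the extreme bidegrees.

* For $p=1$, on any compact complex manifold, Demailly [D92, D94] approximates $T$ in its class by smooth forms $T_n\ge-C\lambda_n\omega$, where $\lambda_n(x)$ decreases to $\nu(T,x)$. The loss of positivity is thus governed by the singularities of $T$ rather than by its mass.
* On a surface, a positive $dd^c$-closed $(1,1)$-current with no mass on curves is a limit of smooth positive $dd^c$-closed forms (Chiose–Toma [CT]).
* On a compact Kähler manifold, a positive $dd^c$-closed current of bidimension $(1,1)$ with no mass on proper analytic subsets has a movable cohomology class (Dinh–Nguyen–Nguyên [DNN]).

To my knowledge, (1.1) has remained the best general bound in arbitrary bidegree, and no analogue of Demailly's theorem was available.

### New results

Let $Y=X\times X$, with projections $\pi_1,\pi_2$ and diagonal $\Delta$. Put $\omega_i=\pi_i^*\omega$ and $\Omega=\omega_1+\omega_2$. In Section 2 we fix a smooth function $\rho$ comparable to $\operatorname{dist}(x,y)^2$ and a constant $B$ such that $\Omega_0=B\Omega+dd^c\log\rho$ is positive on $Y\setminus\Delta$.

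Assume that $\omega$ is Kähler. Let $\mathcal P$ be the compact set of strongly positive closed $(k-p,k-p)$-currents of mass $1$. For a positive $dd^c$-closed $(p,p)$-current $T$ and $P\in\mathcal P$, put $\Xi=\pi_1^*(\omega\wedge P)\wedge\pi_2^*T$ and
$$e(T,P)=\int_Y\Xi\wedge(B\Omega)^{k-1}-\int_{Y\setminus\Delta}\Xi\wedge\Omega_0^{k-1},\qquad e(T)=\sup_{P\in\mathcal P}e(T,P).$$
Thus $e(T,P)$ is a generalized Lelong number of $\Xi$ along $\Delta$, in the spirit of the densities of [DS18]. We call $e(T)$ the *excess* of $T$. We shall see that $0\le e(T)\le C\|T\|$, and that $e(T)\le C\sup_x\nu(T,x)$ when $p=1$.

**Theorem A.** *Let $\omega$ be Kähler and let $T$ be a positive $dd^c$-closed $(p,p)$-current. For small $\epsilon>0$ there are smooth positive $(p,p)$-forms $T_\epsilon^\pm$ and numbers $0\le c_\epsilon\le C\|T\|$ such that:*

1. *$T_\epsilon^-$ is closed, of class $c_\epsilon\{\omega^p\}$. The form $T_\epsilon^+$ is $dd^c$-closed, of class $\{T\}+c_\epsilon\{\omega^p\}$, and is closed if $T$ is.*
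2. *$|\langle T_\epsilon^+-T_\epsilon^--T,\phi\rangle|\le C\epsilon\|T\|\,\|\phi\|_{C^1}$ for every test form $\phi$.*
3. *$\displaystyle\limsup_{\epsilon\to0}\|T_\epsilon^-\|\le C\,e(T)$.*

This contains (1.1) and its $dd^c$-closed version. The main improvement is (3), which often removes the negative part altogether.

**Corollary B.** *In the setting of Theorem A, $e(T)=0$ in each of the following cases:*

* *(a) $T$ is closed and has bounded (for instance continuous) super-potentials;*
* *(b) $T$ has coefficients in $L^{k-p}$;*
* *(c) $p=k-1$ and $T$ has no mass on proper analytic subsets;*
* *(d) $p=1$ and $\nu(T,\cdot)$ vanishes outside a countable set.*

*Whenever $e(T)=0$, the current $T$ is a weak limit of smooth positive $dd^c$-closed forms, which are closed if $T$ is. If moreover $T\ge\delta\omega^p$ with $\delta>0$, these forms can be taken in the class of $T$.*

Case (d) for closed $T$ is due to Demailly. Case (c) approximates the current itself, whereas the result of [DNN] concerns its class.

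A different choice of $T_\epsilon^\pm$ gives the best possible integrability exponent. Some gain of integrability is implicit in [DS04]; the point here is the exact exponent.

**Theorem C.** *Let $\omega$ be Kähler, $p\ge2$, and $T$ a positive closed $(p,p)$-current. There are smooth positive closed forms $T_\epsilon^\pm$ of mass at most $C\|T\|$ satisfying A(2), and a function $f$ independent of $\epsilon$, such that*
$$T_\epsilon^-\le f\,\omega^p,\qquad \operatorname{vol}\{f>s\}\le\big(C\|T\|/s\big)^{p/(p-1)}\quad\text{for all }s>0.$$

The next result needs no Kähler hypothesis. Put
$$\theta_\epsilon^T(x)=\epsilon^{2-2k}\,\sigma_T(\mathbb B(x,\epsilon)).$$

**Theorem D.** *On any compact complex manifold there are linear operators $R_\epsilon$, from currents to smooth forms, which preserve bidegree, commute with $\partial$ and $\bar\partial$, and preserve Bott–Chern and Aeppli classes. For every positive $(p,p)$-current $T$,*
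$$|\langle R_\epsilon T-T,\phi\rangle|\le C\epsilon\|T\|\,\|\phi\|_{C^1},\qquad R_\epsilon T\ge-C\theta_\epsilon^T\,\omega^p.$$
*If $T$ is also closed and $p\ge2$, there are smooth closed forms $T_n\to T$, in the Bott–Chern class of $T$, with*
$$T_n\ge-f_n\,\omega^p,\qquad \|f_n\|_{L^{p/(p-1)}}\to0.$$

For $p=1$, $\theta^T_\epsilon$ is the mass ratio defining the Lelong number, as in Demailly's theorem.

**Theorem E (sharpness).**

1. *For $1\le p\le k-2$, some projective $k$-fold carries a strongly positive closed $(p,p)$-current which lies in $L^q$ for all $q<k-p$ and is not a limit of smooth positive closed forms.*
2. *For $2\le p\le k-1$, some projective $k$-fold contains a submanifold $V$ of codimension $p$ with the following properties.*
   * *(a) Let $T=a[V]+\Theta$, with $a>0$ and $\Theta$ smooth, positive and closed. If $T_n^\pm$ are smooth positive closed forms with $T_n^+-T_n^-\to T$, then $\liminf\|T_n^-\|\ge C^{-1}e(T)>0$.*
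   * *(b) In (a), the sequence $T_n^-$ is unbounded in $L^{p/(p-1)}$.*
   * *(c) If smooth closed forms $T_n\ge-f_n\omega^p$ converge to $[V]$, then $f_n$ is unbounded in $L^q$ for every $q>p/(p-1)$.*

### Method

As in [DS04], we regularize the diagonal. We construct a smooth closed $(k,k)$-form on the deformation to the normal cone [Fu, Chapter 5] and make it positive in the normal directions. Its negative part is then of lower order and is supported near $\Delta$.

We then dominate the resulting error by a closed form of small mass. This combines Hahn–Banach duality, in the manner of Sullivan and Lamari [La], with a use of Yau's theorem borrowed from Chiose [Ch], Xiao [Xi] and Popovici [Po].

## 2. Preliminaries

**Positivity.** We use the following standard facts [Dem, Chapter III]. The weakly and strongly positive cones in complementary bidegrees are dual. For a Hermitian form $\gamma$, the form $\gamma^p$ is interior to the strongly positive cone. In a $\gamma$-orthonormal frame, the coefficients of a weakly positive form or current are bounded by a dimensional constant times its trace. Both notions of positivity are preserved by products with strongly positive forms, and by pull-back and push-forward under $\pi_1,\pi_2$.

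**Mass of balls.** Let $T$ be a positive $dd^c$-closed $(p,p)$-current. The Lelong–Skoda monotonicity formula [Sk] shows that its Lelong numbers exist and that
$$\sigma_T(\mathbb B(x,s))\le C\|T\|s^{2k-2p}\qquad(s>0). \tag{2.1}$$
Hence $\sup\theta^T_\epsilon\le C\epsilon^{2-2p}\|T\|$. Fubini's theorem gives $\|\theta^T_\epsilon\|_{L^1}\le C\epsilon^2\|T\|$. Therefore
$$\|\theta_\epsilon^T\|_{L^q}\le C\epsilon^{2-2p(1-1/q)}\|T\|\qquad(1\le q\le\infty). \tag{2.2}$$

**Bott–Chern theory** [Sch]. On a compact complex manifold, the Bott–Chern and Aeppli groups can be computed with forms or with currents, and they are dual in complementary bidegrees. The Bott–Chern Laplacian is elliptic. If $\mathcal H$ is its harmonic projection and $\mathcal G$ its Green operator, every closed current $S$ of pure bidegree satisfies $S=\mathcal HS+\partial\bar\partial(\partial\bar\partial)^*\mathcal GS$. So for real $S$ there is a real current $G$, smooth wherever $S$ is smooth, such that $S-dd^cG$ is smooth.

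**Weights near the diagonal.** The following construction is in the style of [DP]. Patch the functions $|y-x|^2$ from charts of $X$, and the constant $1$ away from $\Delta$, by a partition of unity. After multiplying by a constant, we get a smooth function $\rho\ge\operatorname{dist}^2$ on $Y$ which, in any chart and near $\Delta$, has the form
$$\rho(x,y)=\sum h_{ij}(x,y)(y_i-x_i)\overline{(y_j-x_j)}$$
with $(h_{ij})$ smooth and positive definite. This holds in any chart because a change of chart multiplies $y-x$ by an invertible holomorphic matrix.

Near $\Delta$, the function $\rho$ is thus locally the squared norm of a holomorphic section of a Hermitian bundle. Hence $dd^c\log\rho\ge-A\Omega$ on $Y\setminus\Delta$ for some constant $A>0$.

Fix a smooth function $F$ on $[0,\infty)$ with $F'=1$ on $[0,\frac12]$, $F(s)=\log s$ for $s\ge1$, and $sF'(s)$ nondecreasing. For a constant $B>A$, put
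$$\Delta_\epsilon=\{\rho\le\epsilon^2\},\qquad \varphi_\epsilon=\log\epsilon^2+F(\rho/\epsilon^2),\qquad \Omega_\epsilon=B\Omega+dd^c\varphi_\epsilon.$$
The function $\varphi_\epsilon$ is smooth. It equals $\log\rho$ off $\Delta_\epsilon$, and $\log\rho\le\varphi_\epsilon\le\log\epsilon^2$ on $\Delta_\epsilon$. It is a convex function of $\log\rho$ with slope in $[0,1]$, so $dd^c\varphi_\epsilon\ge-A\Omega$. Since $|d\rho|^2\le C\rho$, we obtain
$$0<\Omega_\epsilon\le\frac{C}{\rho+\epsilon^2}\,\Omega,\qquad \Omega_\epsilon=\Omega_0\ \text{ on }Y\setminus\Delta_\epsilon. \tag{2.3}$$

Fix a finite atlas of relatively compact charts. We use *rescaled coordinates* $(x,v)$ defined by $y=x+\epsilon v$, and we put $\gamma_x=dd^c|x|^2$, $\gamma_v=dd^c|v|^2$.

On $\{\rho\le\epsilon^2/2\}$ the variable $v$ is bounded and $dd^c\varphi_\epsilon=dd^c(\rho/\epsilon^2)$. There, the function $\rho/\epsilon^2=\sum h_{ij}(x,x+\epsilon v)v_i\bar v_j$ is bounded in $C^2$, and its complex Hessian in $v$ is $(h_{ij}(x,x))+O(\epsilon)$. By the Cauchy–Schwarz inequality, we can fix $B$ so large that, for small $\epsilon$,
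$$\gamma_x+\gamma_v\le C\,\Omega_\epsilon\quad\text{on }\{\rho\le\epsilon^2/2\}. \tag{2.4}$$

Finally, fix smooth functions $0\le\chi_\epsilon\le1$, equal to $1$ on $\{\rho\le\epsilon^2/2\}$ and supported in $\Delta_\epsilon$.

## 3. An almost positive Thom form

In this section $\omega$ need not be Kähler.

**Lemma 3.1.** *Let $\Theta$ be a real $(k,k)$-form on the vector space $\mathbb C^k_x\times\mathbb C^k_v$, of norm at most $M$. Suppose that its restriction to $\{0\}\times\mathbb C^k_v$ is $a\gamma_v^k$ with $a\ge1/M$. Then*
$$\Theta+C(M,k)\,\gamma_x\wedge(\gamma_x+\gamma_v)^{k-1}\succeq0.$$

*Proof.* Write $\Theta=a\gamma_v^k+\Theta'$. Every monomial of $\Theta'$ contains some $dx_j$ or $d\bar x_j$. So for $L\ge1$, the norm of $\Theta'$ in the metric $\gamma=L\gamma_x+\gamma_v$ is $O(ML^{-1/2})$. Since $\gamma^k$ is interior to the strongly positive cone, $a\gamma^k+\Theta'\succeq0$ for some $L=L(M,k)$. It remains to note that $a=O(M)$ and
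$$\gamma^k-\gamma_v^k=L\gamma_x\wedge\sum_{j=0}^{k-1}\gamma^j\wedge\gamma_v^{k-1-j}\preceq kL^k\,\gamma_x\wedge(\gamma_x+\gamma_v)^{k-1}.\qquad\square$$

**Proposition 3.2.** *For small $\epsilon>0$ there are smooth real closed $(k,k)$-forms $K_\epsilon$ on $Y$, supported in $\{\rho\le\epsilon^2/2\}$, such that:*

* *(a) $\int_YK_\epsilon\wedge\psi=\int_\Delta\psi$ for every smooth $dd^c$-closed $(k,k)$-form $\psi$;*
* *(b) the coefficients of $K_\epsilon$ in rescaled coordinates are bounded uniformly in $\epsilon$;*
* *(c) $K_\epsilon+C_0\,\chi_\epsilon\,\omega_1\wedge\Omega_\epsilon^{k-1}\succeq0$, with $C_0$ independent of $\epsilon$.*

*Proof.* **Step 1: the deformation space.** Let $\overline D$ be the blow-up of $Y\times\mathbb P^1$ along $\Delta\times\{0\}$, and let $t$ be the affine coordinate on $\mathbb P^1$. Remove $\{t=\infty\}$ and the strict transform of $Y\times\{0\}$, and call the remaining open set $D$.

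A chart of $X$ gives holomorphic coordinates $(x,v,t)$ on $D$, with $y=x+tv$. The slice $\{t=\epsilon\}$ is $Y$ with its rescaled coordinates. The strict transform $Z$ of $\Delta\times\mathbb P^1$ is given by $v=0$. The function
$$r=2\rho/|t|^2=2\sum h_{ij}(x,x+tv)v_i\bar v_j$$
is smooth on $D$. We work over a disc $|t|\le t_0$, which we shrink finitely many times. The set $\{r\le1,\ |t|\le t_0\}$ is compact.

By *fibres* we mean the fibres of the holomorphic submersion $(x,t):D\to X\times\mathbb C$. The *vertical part* of a form is its restriction to the fibres. For a $(k,k)$-form this is a top-degree form on each fibre. Restriction to the fibres commutes with $dd^c$.

**Step 2: a first closed form.** On the compact manifold $\overline D$, choose a real current $G$, smooth off $Z$, such that $[Z]-dd^cG$ is smooth. Multiply $G$ by a cut-off function of $r$ equal to $1$ near $r=0$, to obtain a current $G_0$ supported in $\{r\le1/100\}$. Then
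$$K^0=[Z]-dd^cG_0$$
is a smooth closed $(k,k)$-form supported in $\{r\le1/100\}$. We shall correct it so that its vertical part becomes positive.

**Step 3: a radial model.** Fix $N>200k+2$. Let $g(s)=\delta e^{-N/(1-s)}$ for $s<1$ and $g(s)=0$ for $s\ge1$, with $\delta>0$ to be chosen. Put $H=g(r)(dd^cr)^{k-1}$, a smooth form supported in $\{r\le1\}$. On $\{r<1\}$,
$$dd^cH=\frac{Ng(r)}{(1-r)^4}\,K',\qquad K'=\Big[\big(N-2(1-r)\big)\,dr\wedge d^cr-(1-r)^2dd^cr\Big]\wedge(dd^cr)^{k-1}. \tag{3.1}$$
The scalar factor is positive and bounded, and $K'$ is smooth on $D$.

On a fibre over $t=0$, choose linear coordinates with $r=|v|^2$. There $dr\wedge d^cr\wedge\gamma_v^{k-1}=\frac rk\gamma_v^k$, so the vertical part of $K'$ is
$$\Big[\frac rk\big(N-2(1-r)\big)-(1-r)^2\Big]\gamma_v^k.$$
This is strictly positive for $1/200\le r\le1$.

Fix a smooth radial probability measure $\mu$ on $\mathbb C^k$, supported in $\{|v|\le1/10\}$, with strictly positive density on $\{|v|^2\le1/200\}$. Then fix $\delta$ so small that
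$$\mu+dd^c\big(g(|v|^2)\gamma_v^{k-1}\big)>0\quad\text{on }\{|v|<1\}. \tag{3.2}$$

Since $\mu$ is radial, the Newtonian potential of $\delta_0-\mu$ vanishes for $|v|>1/10$; here $\delta_0$ is the Dirac mass. Multiplying this potential by a suitable multiple of $\gamma_v^{k-1}$ gives a current $G_1$, supported in $\{|v|\le1/10\}$, with
$$dd^cG_1=\delta_0-\mu.$$

**Step 4: correction on the fibres.** Fix $a\in X$ and coordinates near $a$ with $r(a,v,0)=|v|^2$. Over a small neighbourhood $U$ of $(a,0)$ in $X\times\mathbb C$ we have
$$\{r\le1/100\}\subset\{|v|\le1/5\},\qquad \{|v|\le3/10\}\subset\{r\le1/4\}.$$
Let $\eta$ be a smooth probability measure with compact support in $U$, regarded as a top-degree form in $(x,t)$. Pushing forward by the coordinate $v$, define on $\mathbb C^k$
$$G_2=v_*(G_0\wedge\eta),\qquad \mu'=v_*(K^0\wedge\eta).$$
Both are supported in $\{|v|\le1/5\}$, and $dd^cG_2=\delta_0-\mu'$. The smooth signed measure $\mu'$ is the $\eta$-average of the vertical parts of $K^0$.

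Convolving coefficientwise, put
$$W_a=\mu*G_2-\mu'*G_1.$$
This is a smooth real $(k-1,k-1)$-form supported in $\{|v|\le3/10\}$, and
$$dd^cW_a=\mu*(\delta_0-\mu')-\mu'*(\delta_0-\mu)=\mu-\mu'.$$

Regard $W_a$ as a form on the part of $D$ over $U$. On the fibre over $(a,0)$, the vertical part of $K^0+dd^c(W_a+H)$ is
$$\big(K^0|_{(a,0)}-\mu'\big)+\mu+dd^c\big(g(|v|^2)\gamma_v^{k-1}\big).$$
The first term tends uniformly to $0$ as the support of $\eta$ shrinks to $(a,0)$. By (3.2), we can fix $\eta$ so that the sum is strictly positive on $\{r\le1/2\}$. By continuity, $K^0+dd^c(W_a+H)$ then has strictly positive vertical part on $\{r\le1/2\}$ over some neighbourhood $U_a\times\{|t|<t_a\}\subset U$ of $(a,0)$.

Cover $X$ by finitely many $U_a$, take a subordinate partition of unity $\zeta_a(x)$, and shrink $t_0$. Put
$$W=\sum\zeta_aW_a,\qquad K=K^0+dd^c(W+H).$$
This is a smooth real closed $(k,k)$-form supported in $\{r\le1\}$.

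The functions $\zeta_a$ are constant on fibres. So the vertical part of $K$ is a convex combination of those of the forms $K^0+dd^c(W_a+H)$, and it is strictly positive on $\{r\le1/2\}$.

On $\{r\ge1/2\}$ we have $K=dd^cH$. After shrinking $t_0$ again, the form $K'$ of (3.1) has strictly positive vertical part on $\{1/2\le r\le1\}$.

**Step 5: conclusion.** Let $K_t$ be the restriction of $K$ to the slice $Y\times\{t\}$, for $0<|t|<t_0$. For $t=\epsilon$, the support condition and (b) are clear.

By compactness, Lemma 3.1 applies with a uniform $M$ to the restrictions of $K$ on $\{r\le1/2\}$ and of $K'$ on $\{1/2\le r\le1\}$. The scalar factor in (3.1) is bounded and nonnegative. Hence
$$K_\epsilon\succeq-C\gamma_x\wedge(\gamma_x+\gamma_v)^{k-1}\quad\text{on }\{\rho\le\epsilon^2/2\}.$$
Now (c) follows from $\gamma_x\le C\omega_1$ and (2.4).

For (a), let $\xi$ be a test $(1,1)$-form on $\{0<|t|<t_0\}$. Then $dd^c(\psi\wedge\xi)=0$, while $K-[Z]=dd^c(W+H-G_0)$. Thus
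$$\int\Big(\int_YK_t\wedge\psi-\int_\Delta\psi\Big)\,\xi(t)=0.$$
The bracket is continuous in $t$, so it vanishes identically. $\square$

## 4. Proofs of Theorems D and C

Define the smooth forms
$$R_\epsilon T=\pi_{1*}(K_\epsilon\wedge\pi_2^*T),\qquad \Lambda_\epsilon T=C_0\,\pi_{1*}\big(\chi_\epsilon\,\omega_1\wedge\Omega_\epsilon^{k-1}\wedge\pi_2^*T\big).$$
If $T$ is a positive $(p,p)$-current, Proposition 3.2(c) and (2.3) give
$$R_\epsilon T+\Lambda_\epsilon T\ge0,\qquad 0\le\Lambda_\epsilon T\le C\theta_\epsilon^T\,\omega^p. \tag{4.1}$$

**Proof of Theorem D.** Since $K_\epsilon$ is closed and of bidegree $(k,k)$, the operator $R_\epsilon$ preserves bidegree and commutes with $\partial$ and $\bar\partial$.

It suffices to check preservation of classes on smooth representatives $T$. If one of $T,\phi$ is closed and the other is $dd^c$-closed, then $\pi_1^*\phi\wedge\pi_2^*T$ is $dd^c$-closed. Proposition 3.2(a) gives $\langle R_\epsilon T-T,\phi\rangle=0$, and we conclude by duality.

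Applying 3.2(a) to pull-backs of top-degree forms by $\pi_2$ gives $\pi_{2*}K_\epsilon=1$. Therefore
$$\langle R_\epsilon T-T,\phi\rangle=\big\langle T,\ \pi_{2*}\big(K_\epsilon\wedge(\pi_1^*\phi-\pi_2^*\phi)\big)\big\rangle.$$
Use the coordinates $(y,v)$, with $x=y-\epsilon v$. In them, $K_\epsilon$ has bounded coefficients and bounded support in $v$. On that support, $\pi_1^*\phi-\pi_2^*\phi$ has coefficients $O(\epsilon\|\phi\|_{C^1})$. This proves the rate of convergence. The lower bound is (4.1).

Now let $T$ be closed and $p\ge2$. By (2.2), the functions $\theta_\epsilon^T$ are bounded in $L^{p/(p-1)}$ and tend to $0$ in $L^1$. So they tend weakly to $0$ in $L^{p/(p-1)}$. By Mazur's lemma, some finite convex combination of the $\theta^T_\epsilon$ with $\epsilon<1/n$ has $L^{p/(p-1)}$-norm at most $1/n$. Take for $T_n$ the same combination of the forms $R_\epsilon T$. $\square$

**From now on, $\omega$ is Kähler.** Then $\Omega_\epsilon$ is closed, and $\Omega_\epsilon^j-(B\Omega)^j$ is $dd^c$-exact for every $j$.

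For a positive $dd^c$-closed current $T$, put
$$M_\epsilon T=C_0\,\pi_{1*}\big(\omega_1\wedge\Omega_\epsilon^{k-1}\wedge\pi_2^*T\big)\ \ge\ \Lambda_\epsilon T.$$
Its mass is unchanged when $\Omega_\epsilon$ is replaced by $B\Omega$, so it is at most $C\|T\|$. Also $\langle R_\epsilon T,\omega^{k-p}\rangle=\|T\|$. Thus
$$R_\epsilon T=(R_\epsilon T+M_\epsilon T)-M_\epsilon T \tag{4.2}$$
is a difference of smooth positive $dd^c$-closed forms of mass at most $C\|T\|$. They are closed if $T$ is.

**Proof of Theorem C.** We use the decomposition (4.2), and may assume $\|T\|=1$. By (2.3),
$$M_\epsilon T\le CI\,\omega^p,\qquad I(x)=\int\operatorname{dist}(x,y)^{2-2k}\,d\sigma_T(y).$$
We estimate $I$ by the classical splitting for Riesz potentials (cf. [Ad]). Write $I=I'+I''$, where $I'$ is the integral over $\mathbb B(x,\tau)$.

Fubini's theorem gives $\|I'\|_{L^1}\le C\tau^2$. By (2.1), and since $p\ge2$,
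$$I''\le C\sum_{j\ge0}(2^j\tau)^{2-2p}\le C_1\tau^{2-2p}.$$
Given $s>0$, choose $\tau$ with $2C_1\tau^{2-2p}=s$. Then
$$\operatorname{vol}\{I>s\}\le\operatorname{vol}\{I'>s/2\}\le C\tau^2/s\le Cs^{-p/(p-1)}.\qquad\square$$

## 5. Domination by closed forms

For a smooth weakly positive $(p,p)$-form $\lambda$, put
$$\mathfrak m(\lambda)=\sup\Big\{\int_X\lambda\wedge\tilde\omega^{k-p}\ :\ \tilde\omega=\omega+dd^cu\ \text{ a Kähler form}\Big\}.$$
If $S\succeq\lambda$ is closed, then $\mathfrak m(\lambda)\le\|S\|$. In particular $\mathfrak m(\lambda)$ is finite. The next result is a converse.

**Proposition 5.1.** *There is a smooth closed form $S\succeq\lambda$ in a class $c\{\omega^p\}$ with $0\le c\le C\,\mathfrak m(\lambda)$.*

*Proof.* We first show that every weakly positive $dd^c$-closed $(k-p,k-p)$-current $Q$ satisfies
$$|\langle Q,\lambda\rangle|\le C_2\,\mathfrak m(\lambda)\,\|Q\|, \tag{5.1}$$
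with $C_2$ depending only on $(X,\omega)$.

Suppose first that $Q$ is smooth. Let $I=\int|\lambda\wedge Q|$ and let $J>I$. Choose a smooth strictly positive volume form $\mu\ge|\lambda\wedge Q|$ of total mass $J$. By Yau's theorem [Y], there is a Kähler form $\tilde\omega=\omega+dd^cu$ with $\tilde\omega^k=\mu/J$.

The function $f=|\lambda\wedge Q|/\tilde\omega^k$ satisfies $f\le J$. Bounding coefficients by traces in an $\tilde\omega$-orthonormal frame also gives
$$f\le C_k\,\frac{\lambda\wedge\tilde\omega^{k-p}}{\tilde\omega^k}\cdot\frac{Q\wedge\tilde\omega^p}{\tilde\omega^k},$$
where $C_k$ depends only on $k$. Since $dd^cQ=0$, we have $\int Q\wedge\tilde\omega^p=\|Q\|$. By the Cauchy–Schwarz inequality,
$$I=\int f\,\tilde\omega^k\le J^{1/2}\int f^{1/2}\,\tilde\omega^k\le\big(C_kJ\,\mathfrak m(\lambda)\|Q\|\big)^{1/2}.$$
Letting $J\downarrow I$ gives $I\le C_k\mathfrak m(\lambda)\|Q\|$.

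For a general $Q$, apply this to the two terms of the decomposition (4.2) of $R_\epsilon Q$, and let $\epsilon\to0$. This proves (5.1).

If $\mathfrak m(\lambda)=0$, then $\lambda=0$ and we take $S=0$. Otherwise let $c=2C_2\mathfrak m(\lambda)$. In the Banach space of continuous real $(p,p)$-forms, let $\mathcal O$ be the open convex cone of forms that are everywhere interior to the strongly positive cone. Let
$$\mathcal A=\{c\,\omega^p-\lambda+dd^cU\ :\ U\text{ a smooth real }(p-1,p-1)\text{-form}\}.$$
It suffices to show that $\mathcal A$ meets $\mathcal O$, for then $S=c\,\omega^p+dd^cU$ works.

If they are disjoint, the Hahn–Banach theorem gives a nonzero current $Q$ which is $\ge0$ on $\mathcal O$ and $\le0$ on $\mathcal A$. The first property says that $Q$ is weakly positive. The second forces $dd^cQ=0$ and $c\|Q\|\le\langle Q,\lambda\rangle$. This contradicts (5.1). $\square$

The proposition also strengthens [DS04, Corollary 1.2], which assumes that $T$ is closed.

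**Corollary 5.2.** *Every positive $dd^c$-closed $(p,p)$-current $T$ is dominated by a positive closed current $T'$ with $\|T'\|\le C\|T\|$. Moreover $T'$ is a limit of smooth positive closed forms.*

*Proof.* The form $\lambda=R_\epsilon T+M_\epsilon T$ is positive and $dd^c$-closed, so $\mathfrak m(\lambda)=\|\lambda\|\le C\|T\|$. Proposition 5.1 gives smooth closed forms $S_\epsilon\succeq\lambda\ge R_\epsilon T$ of mass at most $C\|T\|$. Take for $T'$ a weak limit of a subsequence. $\square$

## 6. Proofs of Theorem A and Corollary B

Let $T$ be positive and $dd^c$-closed, and let $P\in\mathcal P$. Since $P$ is closed and strongly positive, the tensor product $\Xi=\pi_1^*(\omega\wedge P)\wedge\pi_2^*T$ is weakly positive and $dd^c$-closed. Put
$$e_\epsilon(T,P)=\int_{\Delta_\epsilon}\Xi\wedge\Omega_\epsilon^{k-1},\qquad e_\epsilon(T)=\sup_{P\in\mathcal P}e_\epsilon(T,P).$$

**Lemma 6.1.** *We have $0\le e_\epsilon(T)\le C\|T\|$. As $\epsilon\downarrow0$, $e_\epsilon(T,P)$ decreases to $e(T,P)$ and $e_\epsilon(T)$ decreases to $e(T)$.*

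*Proof.* By Stokes' theorem, the positive measure $\Xi\wedge\Omega_\epsilon^{k-1}$ has total mass
$$\int_Y\Xi\wedge(B\Omega)^{k-1}=B^{k-1}\binom{k-1}{p-1}\|T\|.$$
This gives the bound. By (2.3),
$$e_\epsilon(T,P)=\int_Y\Xi\wedge(B\Omega)^{k-1}-\int_{Y\setminus\Delta_\epsilon}\Xi\wedge\Omega_0^{k-1},$$
which decreases to $e(T,P)$. In particular $\lim e_\epsilon(T)\ge e(T)$.

The measure $\Xi\wedge\Omega_\epsilon^{k-1}$ depends weakly continuously on $P$, and $\Delta_\epsilon$ is compact. So $P\mapsto e_\epsilon(T,P)$ is upper semicontinuous. If $c<\lim e_\epsilon(T)$, the sets $\{P:e_\epsilon(T,P)\ge c\}$ are nonempty, compact and nested. A point $P$ of their intersection satisfies $e(T,P)\ge c$. $\square$

In particular, $e(T,P)$ is nonnegative and additive in $T$. Hence $e(T)$ is monotone in $T$.

**Proof of Theorem A.** For a Kähler form $\tilde\omega\in\{\omega\}$ we have $\tilde\omega^{k-p}\in\mathcal P$, and
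$$\int_X\Lambda_\epsilon T\wedge\tilde\omega^{k-p}\le C_0\,e_\epsilon(T,\tilde\omega^{k-p}).$$
Thus $\mathfrak m(\Lambda_\epsilon T)\le C_0e_\epsilon(T)$. Proposition 5.1 gives a smooth closed form $T_\epsilon^-\succeq\Lambda_\epsilon T$ in a class $c_\epsilon\{\omega^p\}$, with
$$\|T_\epsilon^-\|=c_\epsilon\le C\,e_\epsilon(T).$$
Put $T_\epsilon^+=R_\epsilon T+T_\epsilon^-$. Both forms are positive by (4.1). Assertions (1) and (2) follow from Theorem D. Assertion (3) and the bound $c_\epsilon\le C\|T\|$ follow from Lemma 6.1. $\square$

**Proof of Corollary B.** If $e(T)=0$, then $T_\epsilon^-\to0$ and $T_\epsilon^+\to T$. If also $T\ge\delta\omega^p$, apply Theorem A to $T-\delta\omega^p$, whose excess vanishes by monotonicity. Adding $(\delta-c_\epsilon)\omega^p$ to the resulting positive part gives, for small $\epsilon$, positive approximants in the class of $T$.

It remains to prove that $e(T)=0$ in the four cases.

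*(a)* A related vanishing of densities appears in [DNV]; we give a direct proof. Let $\|R\|_*$ be the least value of $\|R^+\|+\|R^-\|$ over decompositions $R=R^+-R^-$ into positive closed currents. Boundedness of the super-potentials of $T$ [DS10] means that, for a smooth closed form $\alpha_T$ cohomologous to $T$,
$$|\langle T-\alpha_T,\Phi\rangle|\le C_T\|dd^c\Phi\|_* \tag{6.1}$$
for all smooth real $(k-p,k-p)$-forms $\Phi$.

Let $b=\max(0,\max_Y\log\rho)$, so that $b-\varphi_\epsilon\ge0$. For $P\in\mathcal P$, put
$$\Phi=\pi_{2*}\big((b-\varphi_\epsilon)\,\Omega_\epsilon^{k-1}\wedge\pi_1^*(\omega\wedge P)\big).$$
The kernel $(b-\varphi_\epsilon)\Omega_\epsilon^{k-1}$ is bounded by $C(1+|\log\rho|)\rho^{1-k}$, whose integral in $y$ is bounded uniformly in $x$. Hence $\|\Phi\|_{L^1}\le C$. Moreover,
$$dd^c\Phi=\pi_{2*}\big((B\Omega-\Omega_\epsilon)\wedge\Omega_\epsilon^{k-1}\wedge\pi_1^*(\omega\wedge P)\big)$$
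is a difference of two strongly positive closed forms. Their masses are computed in cohomology and are at most $C$.

By (6.1), $\langle T,\Phi\rangle$ is therefore bounded independently of $\epsilon$ and $P$. On the other hand, $b-\varphi_\epsilon\ge2|\log\epsilon|$ on $\Delta_\epsilon$, so
$$\langle T,\Phi\rangle=\int_Y(b-\varphi_\epsilon)\,\Xi\wedge\Omega_\epsilon^{k-1}\ge2|\log\epsilon|\,e_\epsilon(T,P).$$
Thus $e_\epsilon(T)=O(1/|\log\epsilon|)$.

For the other cases we use the following consequence of (2.3) and Fubini's theorem:
$$e_\epsilon(T,P)\le C\int\theta_\epsilon^P\,d\sigma_T=C\int\theta_\epsilon^T\,d\sigma_P. \tag{6.2}$$

*(b)* Write $\sigma_T=f\omega^k$ with $f\in L^{k-p}$. Apply (2.2) to $P$, which has bidegree $(k-p,k-p)$. It shows that $\theta_\epsilon^P$ is bounded in the dual of $L^{k-p}$ and has $L^1$-norm $O(\epsilon^2)$. For every $L>0$, (6.2) gives
$$e_\epsilon(T)\le CL\epsilon^2+C\|f\mathbf 1_{\{f>L\}}\|_{L^{k-p}}.$$
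Let $\epsilon\to0$, and then $L\to\infty$.

*(c)* Here $P$ has bidegree $(1,1)$. So $\theta_\epsilon^P$ is uniformly bounded, and $\limsup_{\epsilon\to0}\theta_\epsilon^P\le C\nu(P,\cdot)$. By (6.2) and Fatou's lemma,
$$e(T,P)\le C\int\nu(P,\cdot)\,d\sigma_T.$$
By Siu's theorem [Siu], the set $\{\nu(P,\cdot)>0\}$ is a countable union of proper analytic subsets. So the integral vanishes.

*(d)* For $p=1$, the same argument with the roles exchanged gives
$$e(T,P)\le C\int\nu(T,\cdot)\,d\sigma_P\le C\sup_x\nu(T,x).$$
By (2.1), $\sigma_P$ has no atoms. So the integral vanishes under hypothesis (d). $\square$

## 7. Proof of Theorem E

Let $l\ge1$, $m\ge2$ and $k=l+m$. Let $E$ be the total space of $\mathcal O(-1)\otimes\mathbb C^m$ over $\mathbb P^l$. Let $X$ be its projective completion and $V\cong\mathbb P^l$ the zero section.

A point of $E$ is written $([z],z\otimes w)$, with $z\in\mathbb C^{l+1}\setminus\{0\}$ and $w\in\mathbb C^m$. Put $u=\log(|z|^2|w|^2)$. Let $\alpha$ and $\beta$ be the pull-backs of the normalized Fubini–Study forms under the holomorphic maps
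$$[z]:X\to\mathbb P^l,\qquad [w]:X\setminus V\to\mathbb P^{m-1}.$$
In a local trivialization, $\beta=dd^c\log|w|^2$. Since $m\ge2$, $\beta$ is a positive closed current on $X$ with coefficients $O(\operatorname{dist}(\cdot,V)^{-2})$. These lie in $L^q$ for every $q<m$.

As currents on $E$, we have $dd^cu=\alpha+\beta$. In particular $\{\beta\}|_V=-\{\alpha\}|_V$, while $\int_V\alpha^l=1$.

**Proof of (1).** Take $l=p$, $m=k-p$ and $T=\beta\wedge\alpha^{p-1}$. This current is strongly positive and closed, and it lies in $L^q$ for $q<k-p$. It satisfies $\{T\}\cdot V=-1$. A smooth weakly positive closed form has nonnegative integral on $V$, and weak convergence implies convergence of classes. So $T$ is not a limit of such forms.

**Proof of (2).** Take $m=p$ and $l=k-p$. For small $\delta>0$, let $V_\delta=\{e^u\le4\delta^2\}$. This is a tube around $V$ of volume $O(\delta^{2p})$.

Let $0\le\zeta_\delta\le1$ be smooth, supported in $V_\delta$, and equal to $1$ on $\{e^u\le2\delta^2\}$. With $F$ as in Section 2, put
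$$u_\delta=\log\delta^2+F(e^u/\delta^2),\qquad \phi_\delta=\zeta_\delta\,(dd^cu_\delta-\alpha)\wedge\alpha^{l-1}.$$
The form $\phi_\delta$ is smooth and supported in $V_\delta$, and $|\phi_\delta|\le C\delta^{-2}$. Therefore
$$\langle[V],\phi_\delta\rangle=-1,\qquad \|\phi_\delta\|_{L^p}\le C.$$
Since the volume of $V_\delta$ tends to $0$, Hölder's inequality gives
$$\lim_{\delta\to0}\langle S,\phi_\delta\rangle=0\quad\text{for every form }S\text{ with coefficients in }L^{p/(p-1)}. \tag{7.1}$$

We have $\zeta_\delta=1$ near the support of $u-u_\delta$. Hence
$$\zeta_\delta\,\beta\wedge\alpha^{l-1}-\phi_\delta=dd^c\big((u-u_\delta)\,\alpha^{l-1}\big).$$
So every smooth closed $(p,p)$-form $S$ satisfies
$$\langle S,\phi_\delta\rangle=\int_X\zeta_\delta\,S\wedge\beta\wedge\alpha^{l-1}. \tag{7.2}$$
If $S$ is also weakly positive, it follows that
$$0\le\langle S,\phi_\delta\rangle\le\{S\}\cdot\{\beta\}\cdot\{\alpha\}^{l-1}\le C\|S\|. \tag{7.3}$$

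*(a)* By (7.3), $\langle T,\phi_\delta\rangle\ge-C\liminf\|T_n^-\|$. By (7.1), the left side tends to $-a$ as $\delta\to0$. Hence $\liminf\|T_n^-\|\ge a/C$.

Corollary B(b) gives $e(\Theta)=0$, so $e(T)=a\,e([V])\le Ca$. This proves the inequality in (a). Applying the lower bound $a/C$ to the approximation of Theorem A shows that $e(T)>0$.

*(b)* Otherwise a subsequence of $T_n^-$ converges weakly to a form $S$ with coefficients in $L^{p/(p-1)}$. Along it, $T_n^+\to a[V]+\Theta+S$. By (7.3),
$$0\le-a+\langle\Theta+S,\phi_\delta\rangle$$
for all small $\delta$. This contradicts (7.1).

*(c)* Suppose that $\|f_n\|_{L^q}\le L$ with $q>p/(p-1)$. The conjugate exponent satisfies $q'<p$, so $\beta\in L^{q'}$. By (7.2) and Hölder's inequality,
$$-1=\lim_n\langle T_n,\phi_\delta\rangle\ge-CL\,\|\beta\|_{L^{q'}(V_\delta)}.$$
The right side tends to $0$ as $\delta\to0$, a contradiction. $\square$
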